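\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\Cm}{\mathcal C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Global dynamics in the kinetic Kuramoto model\\ above the phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When aligning particles on the circle also rotate at their own random frequencies, the Doi equation with dipolar potential becomes the kinetic Kuramoto equation, and its free energy is lost. Above the critical coupling, solutions are expected to converge to Kuramoto's synchronized state, except for a thin set which goes to the uniform distribution. We prove this for large data and for every coupling strength in two situations.

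For any positive noise, and any mixture of centered Lorentzian frequency distributions, we show that every solution converges to a steady state. The rate is exponential, except at the threshold where we obtain $t^{-1/2}$. The proof reveals a gradient structure: the equation is the trace of a Doi equation on the unit disc.

Without noise, for the Gaussian distribution and all its scale mixtures, we show that every reflection-symmetric solution converges weakly to a steady state. The proof rests on a maximum principle for the order parameter.

In both cases, the data which synchronize above the threshold form an open and dense set.
\end{abstract}

\section{Introduction}

A population of oriented particles, in which alignment competes with some source of disorder, usually passes from an isotropic phase to an ordered one when the interaction becomes strong enough. If the only disorder is thermal noise, the mean-field dynamics is well understood. Frouvelle and Liu \cite{FL} proved that every solution of the Doi equation with dipolar potential converges to a steady state, in any dimension, with rates below, at and above the threshold (see also \cite{GPP} for the circle). Their analysis of the ordered phase relies on the Onsager free energy.

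In many applications the particles are not identical, and each one turns at its own frequency. On the circle this gives the model of Kuramoto \cite{Ku} and Sakaguchi \cite{Sa}:
\[
\mathrm d\theta_k=\Big(\omega_k+\frac KN\sum_{j=1}^N\sin(\theta_j-\theta_k)\Big)\dd t+\sqrt{2\sigma}\dd W^k_t .
\]
Here $K>0$ is the coupling, $\sigma\geqslant0$ is the noise, and the frequencies $\omega_k$ are drawn from a probability density $g$. As $N\to\infty$, the law $f(t,\cdot,\omega)$ of the angle of a particle with frequency $\omega$ solves \cite{DH,La}
\begin{equation}\label{eq}
\partial_tf+\partial_\theta\big[\big(\omega+K\Im(re^{-i\theta})\big)f\big]=\sigma\partial_\theta^2f,
\qquad r(t)=\iint e^{i\theta}f(t,\theta,\omega)g(\omega)\dd\theta\dd\omega .
\end{equation}
When all frequencies vanish, this is the equation of \cite{FL} on the circle.

The transition can be read on the linearization around the uniform distribution. We set
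\[
\kappa=\frac2K,\qquad k(\tau)=e^{-\sigma\tau}\int e^{i\omega\tau}g(\omega)\dd\omega,\qquad \chi(\lambda)=\int_0^\infty k(\tau)e^{-\lambda\tau}\dd\tau .
\]
The linearized order parameter solves a Volterra equation, whose growing modes $e^{\lambda t}$ are given by $\chi(\lambda)=\kappa$. If $g$ is even and unimodal, they appear when $K$ exceeds $K_c=2/\chi(0^+)$ \cite{SM}. For $K>K_c$ there is also a circle of synchronized steady states, with $|r|=R>0$. The expected behavior is that $|r(t)|\to R$, unless the initial datum lies on the stable manifold of the uniform distribution; see \cite[\S1.2]{DF}. This global statement is one of the open problems put forward by Strogatz \cite{St}. The difficulty is that the torque $\omega$ does not derive from a potential. Steady states carry currents, Onsager's functional is no longer monotone, and nothing obviously prevents $r$ from oscillating forever.

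Much is known near the steady states. Without noise, local stability of the uniform distribution and the bifurcation at $K_c$ were established in \cite{Ch,Di,FGG}, and local stability of the synchronized states in \cite{DFG}. For large data, Dietert \cite{Di} proved damping of $r$ below a threshold which equals $K_c$ for Gaussian and Lorentzian frequencies. Above $K_c$, large data have been treated for compactly supported $g$ when $K$ is large enough, depending on the datum \cite{HKMP,MP}. For rational $g$ and $\sigma=0$, the reduction of Ott and Antonsen \cite{OA1,OA2} leads to an ordinary differential equation, which settles the Lorentzian case; see \cite{DF,KL} for the attraction to the reduced manifold. This reduction is not finite-dimensional for the Gaussian, and it fails as soon as $\sigma>0$. With noise, the synchronized states have been studied for weak disorder \cite{GLP}. We know of no published global convergence result, covering all $K>K_c$, either for Gaussian frequencies or for a disordered model with noise.

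The purpose of this paper is to prove such results. We work in one of the following two settings, where $m$ is any probability measure on $(0,\infty)$:
\begin{align}
&\sigma>0\quad\text{and}\quad g(\omega)=\int\frac{\gamma}{\pi(\gamma^2+\omega^2)}\,m(\mathrm d\gamma);\tag{L}\label{L}\\
&\sigma=0\quad\text{and}\quad g(\omega)=\int\sqrt{\beta/\pi}\;e^{-\beta\omega^2}\,m(\mathrm d\beta).\tag{G}\label{G}
\end{align}
The densities in \eqref{L} include the Lorentzian and the symmetric stable laws of index at most $1$. Those in \eqref{G} include the Gaussian, Laplace, logistic, Student and Voigt laws.

Initial data are taken in the set $\X$ of measurable functions $f_0(\theta,\omega)\geqslant0$ with $\int f_0\dd\theta=1$ for all $\omega$, equipped with the distance $\|f_0-\tilde f_0\|=\iint|f_0-\tilde f_0|\,g\dd\theta\dd\omega$. We assume no smoothness and no smallness. In setting \eqref{L} we treat all of $\X$. In setting \eqref{G} we treat the subset $\X_s$ of data such that $f_0(-\theta,-\omega)=f_0(\theta,\omega)$. For these data $r$ is real, but it may change sign.

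In Section \ref{general}, we show that the equation forgets its initial datum, so that $r$ asymptotically solves a closed equation with memory. We also compute the equilibria.

In Section \ref{free}, we find a free energy in setting \eqref{L}. The Fourier modes of $f$, averaged against a Lorentzian, are the holomorphic moments of a reversible diffusion in the unit disc.

In Section \ref{maximum}, we prove a maximum principle in setting \eqref{G}: the order parameter cannot reach its largest modulus unless it has always been constant. The key is a change of variable in a Riccati equation, after which all the terms are completely monotone.

Section \ref{convergence} contains the proofs of convergence, and shows that synchronization is generic. The results are gathered in Theorem \ref{main}.

\section{General results}\label{general}

\subsection{Preliminaries: the equation with a prescribed field}

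We call \emph{field} a continuous function $a:\R\to\C$ with $|a|\leqslant K/2$. For $\Re\gamma\geqslant0$ and $|\zeta|\leqslant1$, let $Z=Z(t;s,\zeta)$ be the solution of
\begin{equation}\label{riccati}
\mathrm dZ=(-\gamma Z+a-\bar aZ^2)\dd t+i\sqrt{2\sigma}\,Z\circ\mathrm dW,\qquad Z(s)=\zeta .
\end{equation}
Multiplication by $e^{-i\sqrt{2\sigma}W}$ turns this into an ordinary differential equation, so we can argue path by path. We have
\begin{equation}\label{modulus}
\tfrac{\mathrm d}{\mathrm dt}|Z|^2=-2\Re\gamma\,|Z|^2+2\Re(\bar aZ)(1-|Z|^2).
\end{equation}
Thus the closed unit disc is invariant, and $Z$ is holomorphic in $(\zeta,\gamma)$ and continuous up to the boundary. For $\gamma=-i\omega$ and $|\zeta|=1$, we have $Z=e^{i\theta}$ with
\[
\mathrm d\theta=\big(\omega+2\Im(ae^{-i\theta})\big)\dd t+\sqrt{2\sigma}\dd W .
\]
A solution of \eqref{eq} is, by definition, the law of this process for the field $a=r/\kappa$. We extend this field by $a(0)$ to negative times. The use of \eqref{riccati} and of complex frequencies goes back to \cite{WS,OA1}, and the hyperbolic point of view below is that of \cite{CEM}.

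Along a solution we set
\[
\Theta(t,s)=\exp\Big(-\gamma(t-s)+i\sqrt{2\sigma}(W_t-W_s)-2\int_s^t\bar aZ\Big).
\]
Then $\partial_\zeta Z=\Theta(t,s)$, and a variation $\delta a$ of the field produces
\begin{equation}\label{variation}
\delta Z(t)=\int_s^t\Theta(t,u)\big(\delta a(u)-\overline{\delta a}(u)Z(u)^2\big)\dd u .
\end{equation}
By \eqref{modulus}, the derivative of $\ln\big(|\Theta|/(1-|Z|^2)\big)$ is at most $-\Re\gamma$. So the flow contracts the hyperbolic distance, and for $|\zeta|<1$
\begin{equation}\label{contraction}
|\partial_\zeta Z(t;s,0)|\leqslant e^{-(t-s)\Re\gamma},\qquad |Z(t;s,\zeta)-Z(t;s,0)|\leqslant e^{-(t-s)\Re\gamma}\operatorname{artanh}|\zeta| .
\end{equation}

Since $|\Theta(t,u)|\leqslant e^{K(t-u)}$, formula \eqref{variation} and Picard's iteration give a unique global solution of \eqref{eq} for each $f_0\in\X$. Two solutions satisfy $|r(t)-\tilde r(t)|\leqslant Ce^{Ct}\|f_0-\tilde f_0\|$. The function $r$ is uniformly continuous, because
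\[
|r(t+\tau)-r(t)|\leqslant\int\min\big(2,(|\omega|+K)\tau+\sqrt{2\sigma\tau}\big)g(\omega)\dd\omega .
\]
By uniqueness, $r$ is real when $f_0\in\X_s$. We write $f_\ell(t,\omega)=\int e^{i\ell\theta}f\dd\theta$.

\subsection{Loss of memory}

\begin{prop}[Loss of memory with noise]\label{memory_noise}
Let $\sigma>0$. There are $\mu\in(0,\sigma/2)$ and $C$, depending only on $\sigma$ and $K$, with the following properties. For each field $a$ and each $\omega$, the law of $\theta(t)$ started at time $s$ converges, as $s\to-\infty$, to a law $P[a](t,\omega)$. For any initial law, the $L^1$ distance to this limit is at most $Ce^{-\mu(t-s)}$. Moreover
\[
\|P[a](t,\omega)-P[\tilde a](t,\omega)\|_{L^1}\leqslant C|a-\tilde a|_t,\qquad\text{where}\quad|u|_t=\sup_{s\leqslant t}e^{-\mu(t-s)}|u(s)| .
\]
\end{prop}

\begin{proof}
The drift of $\theta-\omega t$ is bounded by $K$. By Girsanov's theorem and the Cauchy--Schwarz inequality, the probability of being in a set $B$ after a unit time is at least $c|B|^2$, uniformly in $\omega$, $a$ and the starting point. Applying this to $B$ or to its complement, we see that the transition over a unit time is a strict contraction in total variation. This gives the first claims.

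By Girsanov's theorem and Pinsker's inequality, the transitions of two fields over a unit interval differ by at most $C\sup|a-\tilde a|$, the supremum being taken over that interval. We sum over the intervals $[t-j-1,t-j]$, using the contraction, and we decrease $\mu$.
\end{proof}

Without noise, memory is lost only in a weak sense, through phase mixing. The next statement is a version for integrable data of the attraction to the Ott--Antonsen manifold \cite{OA2,DF}.

\begin{prop}[Loss of memory without noise]\label{memory}
Let $\sigma=0$. For each field $a$, each $\gamma$ with $\Re\gamma>0$ and each $|\zeta|<1$, the limit
\[
z[a](t,\gamma)=\lim_{s\to-\infty}Z(t;s,\zeta)
\]
exists and does not depend on $\zeta$. It solves \eqref{riccati}, is holomorphic in $\gamma$, and satisfies $|z|\leqslant\min(1,\|a\|_\infty/\Re\gamma)$. For $h\in L^1(\R)$ and $\ell\geqslant1$, let $I[a](t)=\int h(\omega)\,z[a](t,-i\omega)^\ell\dd\omega$, where we use the boundary values of $z$.
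\begin{enumerate}
\item If $a=\tilde a$ on $[t-\tau,t]$, then $|I[a](t)-I[\tilde a](t)|\leqslant\varepsilon_h(\tau)$, where $\varepsilon_h(\tau)\to0$ as $\tau\to\infty$.
\item $I[a](t)$ is continuous in $a$ for locally uniform convergence.
\item If $f$ is transported by the field $a$ from $f_0\in\X$, then $\int hf_\ell(t)\dd\omega-I[a](t)\to0$ as $t\to\infty$, uniformly in $a$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{modulus}, the disc of radius $\rho\in[0,1)$ is invariant as soon as $\rho\Re\gamma\geqslant\|a\|_\infty(1-\rho^2)$. With \eqref{contraction}, this gives the existence of $z$ and its bound.

Let $e_h(\tau)$ be the supremum of $|\int h(\omega)e^{i\omega\tau}u(-i\omega)\dd\omega|$ over the holomorphic functions $u$ bounded by $1$ on $\{\Re\gamma>0\}$. It vanishes if the Fourier transform of $h$ is supported in $(-\tau,\tau)$. By density, $e_h(\tau)\to0$ for every $h\in L^1$.

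Now let $v$ be holomorphic, bounded by $2$, and $O(e^{-\tau\Re\gamma})$ for $\Re\gamma\geqslant1$. Then $e^{\tau\gamma}v$ is bounded. It is therefore bounded by the supremum of its boundary values, which is at most $2$. Hence $|\int hv|\leqslant2e_h(\tau)$. By \eqref{contraction}, this applies to $v=z[a](t)^\ell-Z(t;t-\tau,0)^\ell$. The first two points follow, since $Z(t;t-\tau,0)$ depends only on the restriction of $a$ to $[t-\tau,t]$, and does so continuously.

For the last point, we expand $Z(t;0,\zeta)^\ell=\sum_jc_j(\gamma)\zeta^j$. We have $|c_j|\leqslant1$. For $j\geqslant1$, Cauchy's estimate on $|\zeta|=\frac12$ and \eqref{contraction} give $|c_j|\leqslant\ell2^je^{-t\Re\gamma}$. If $f_0$ is a trigonometric polynomial in $\theta$, then $f_\ell(t,\omega)$ is equal to $c_0(-i\omega)$ plus a finite sum of terms $c_j(-i\omega)f_j(0,\omega)$. Each of these contributes at most $2e_{hf_j(0)}(t)$ to the integral, and $c_0=Z(t;0,0)^\ell$ has already been compared with $z^\ell$. A general $f_0$ is approximated by its Fej\'er means, with an error which is uniform in $t$ and $a$.
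\end{proof}

We define the \emph{response} to a field $a$ by
\[
\Y[a](t)=\iint e^{i\theta}P[a](t,\omega)\,g\dd\theta\dd\omega\quad(\sigma>0),\qquad
\Y[a](t)=\int z[a](t,-i\omega)\,g\dd\omega\quad(\sigma=0).
\]
For any solution of \eqref{eq}, we have shown that $\kappa a(t)-\Y[a](t)\to0$.

\subsection{Computation of equilibria}

We start with setting \eqref{L}. For $\gamma>0$, let $F_\ell(t,\gamma)$ be the average of $\int e^{i\ell\theta}P[a](t,\omega)\dd\theta$ against the Lorentzian of width $\gamma$. Then $\Y[a]=\int F_1\,m(\mathrm d\gamma)$.

\begin{lemma}\label{moments}
The family $(F_\ell)_{\ell\geqslant0}$ is the only solution, uniformly bounded in $\ell$ and in $t\in\R$, of
\begin{equation}\label{system}
F_0=1,\qquad F_\ell'=-(\sigma\ell^2+\gamma\ell)F_\ell+\ell\,(aF_{\ell-1}-\bar aF_{\ell+1})\quad(\ell\geqslant1).
\end{equation}
Moreover $\Y[a]$ is $C^1$ with bounded derivative, and
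\begin{equation}\label{lipschitz}
|\Y[a](t)-\Y[\tilde a](t)|+|\Y[a]'(t)-\Y[\tilde a]'(t)|\leqslant C|a-\tilde a|_t .
\end{equation}
\end{lemma}

\begin{proof}
Start from the uniform law at time $s$. By the mean value property, its $\ell$-th moment at time $t$ is $\E\,Z(t;s,0)^\ell$ with $\gamma=-i\omega$. This function is bounded and holomorphic in $\gamma$, so its Lorentzian average is its value at the real point $\gamma$. It solves \eqref{system} by It\^o's formula, and we let $s\to-\infty$.

If $d_\ell$ is the difference of two bounded solutions, Duhamel's formula gives $|d_\ell|\leqslant C/\ell$. We use the $H^{-1/2}$ cancellation of \cite{FL}. With $E_L=\sum_{\ell=1}^L|d_\ell|^2/\ell$, it reads
\[
\tfrac12E_L'=-\sum_{\ell=1}^L(\sigma\ell+\gamma)|d_\ell|^2-\Re(\bar ad_{L+1}\bar d_L)\leqslant-\sigma E_L+CL^{-2}.
\]
Since $E_L$ is bounded on $\R$, we get $E_L\leqslant CL^{-2}$, and so $d=0$.

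Finally $F_1(t)=\int_{-\infty}^te^{-(\gamma+\sigma)(t-s)}(a-\bar aF_2)(s)\dd s$. Thus $(\gamma+\sigma)|F_1|\leqslant K$. For two fields, Proposition \ref{memory_noise} and $\mu<\sigma/2$ give $(\gamma+\sigma)|F_1-\tilde F_1|\leqslant C|a-\tilde a|_t$. We insert these bounds, which are uniform in $\gamma$, in the equation for $F_1$.
\end{proof}

For a constant field $a$ we denote by $M_a$ the corresponding stationary law. If $\sigma>0$, it is $P[a]$. If $\sigma=0$ and $a=A>0$, then
\begin{equation}\label{ZA}
z[A]=Z_A:=\frac{2A}{\Lambda+\gamma},\qquad\Lambda:=\sqrt{\gamma^2+4A^2}.
\end{equation}
The boundary values of $Z_A^\ell$ are the moments of Kuramoto's partially locked state $M_A$. This is the Dirac mass at $\arcsin(\omega/2A)$ if $|\omega|\leqslant2A$, and the density proportional to $|\omega-2A\sin\theta|^{-1}$ otherwise. In both settings $M_0$ is uniform, and $M_{Ae^{i\varphi}}$ is obtained from $M_A$ by rotation. We set $Y(A)=\Y[A]$. Then $M_a$ is a steady state of \eqref{eq} if and only if $Y(|a|)=\kappa|a|$.

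\begin{prop}[Compatibility condition]\label{compatibility}
In settings \eqref{L} and \eqref{G}, the ratio $Y(A)/A$ decreases strictly from $\chi(0^+)$ to $0$. Hence $Y(A)=\kappa A$ has no positive solution if $K\leqslant K_c$, and exactly one, denoted by $A_*$, if $K>K_c$. In setting \eqref{L}, we have $Y(A)=A\phi(A^2)$ with $\phi\in C^1([0,\infty))$ and $\phi'<0$.
\end{prop}

\begin{proof}
In setting \eqref{G}, we have $Y(A)/A=2\int_{-1}^1\sqrt{1-x^2}\,g(2Ax)\dd x$. The function $g$ is strictly decreasing on $(0,\infty)$, and $\chi(0^+)=\pi g(0)$, which may be infinite.

In setting \eqref{L}, let $\nu=\gamma/\sigma$ and $x=2A/\sigma$. The bounded solution of \eqref{system} is given by modified Bessel functions, $F_\ell=I_{\nu+\ell}(x)/I_\nu(x)$ (this formula is known, see \cite{MS}). So $Y=\int Y_\gamma\,m(\mathrm d\gamma)$ with
\[
Y_\gamma(A)=\frac{I_{\nu+1}(x)}{I_\nu(x)}=\sum_{p\geqslant1}\frac{2x}{x^2+j_{\nu,p}^2},
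\]
where the $j_{\nu,p}\geqslant j_{0,p}$ are the positive zeros of $J_\nu$ \cite[Ch.~15]{Wa}. The claims follow, since $Y_\gamma'(0)=1/(\gamma+\sigma)$.
\end{proof}

We write $R=\kappa A_*$ for the modulus of the order parameter of the synchronized states.

\section{Using a hidden free energy}\label{free}

In this section we are in setting \eqref{L}. We identify $\C$ with $\R^2$ and write $\xi\cdot\eta=\Re(\xi\bar\eta)$.

\subsection{A Doi equation on the disc}

The system \eqref{system} is the Fourier transform of a Fokker--Planck equation on the circle which is not reversible. However, it only involves holomorphic moments. We are therefore free to look at it inside the disc, and to add any multiple of the Laplacian to the generator. A suitable choice makes it reversible.

For $|z|<1$ and $\nu=\gamma/\sigma$, we define a mobility $\A$ and a weight $w$ by
\[
\A\xi=\xi-z^2\bar\xi,\qquad w=(1-|z|^2)^{\nu-1}.
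\]
As a real matrix, $\A=(1-|z|^2)\,\mathrm{Id}+2\,(iz)\otimes(iz)$. It is symmetric, with eigenvalue $1-|z|^2$ in the radial direction and $1+|z|^2$ in the tangential one. Denoting by $\vartheta$ the polar angle, we compute
\begin{align*}
\mathcal L\varphi&:=\frac{\sigma}{2w}\nabla\cdot(w\A\nabla\varphi)+\A a\cdot\nabla\varphi\\
&\phantom{:}=\frac\sigma2(1-|z|^2)\Delta\varphi-\gamma\,z\cdot\nabla\varphi+\sigma\partial_\vartheta^2\varphi+(a-\bar az^2)\cdot\nabla\varphi .
\end{align*}
Since $z^\ell$ is harmonic, we obtain
\begin{equation}\label{generator}
\mathcal Lz^\ell=-(\sigma\ell^2+\gamma\ell)z^\ell+\ell\,(az^{\ell-1}-\bar az^{\ell+1}),
\end{equation}
which is exactly \eqref{system}. On the other hand, $\mathcal L$ generates a reversible diffusion in the dipolar potential $-a\cdot z$, with Gibbs measure proportional to $e^{2a\cdot z/\sigma}w\dd z$.

\begin{remark}
If $n=2+2\gamma/\sigma$ is an integer, this Gibbs measure is the projection on a plane of a Fisher--von Mises distribution on the unit sphere of $\R^n$. For a single Lorentzian, the compatibility condition and the threshold $K_c=n\sigma$ are thus those of \cite{FL} in dimension $n$.
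\end{remark}

\subsection{The dissipation inequality}

\begin{prop}[Dissipation]\label{clausius}
Let $a$ be a Lipschitz field, constant on $(-\infty,t_0]$, and let $y=\Y[a]$. Then, for all $t_1\geqslant t_0$,
\begin{equation}\label{dissipation}
\frac12\int_{t_0}^{t_1}|y'|^2\dd t+\int_{t_0}^{t_1}a'\cdot y\dd t\leqslant\int_{|a(t_0)|}^{|a(t_1)|}Y(A)\dd A .
\end{equation}
\end{prop}

\begin{proof}
By Jensen's inequality, it is enough to prove \eqref{dissipation} for a fixed $\gamma$, with $F_1$ and $Y_\gamma$ in place of $y$ and $Y$. To avoid the degeneracy at the boundary, we work in the disc $D_\rho$ of radius $\rho\in(\frac12,1)$. We solve
\[
w\,\partial_tp=-\nabla\cdot(wp\,\A u),\qquad u=a-\tfrac\sigma2\nabla\ln p,\qquad u\cdot z=0\ \text{ on }\partial D_\rho .
\]
For $t\leqslant t_0$, we take $p$ proportional to $e^{2a\cdot z/\sigma}$, with $\int pw=1$.

The function $pe^{-2a\cdot z/\sigma}$ solves a linear, uniformly parabolic Neumann problem, whose zeroth order coefficient is $-2a'\cdot z/\sigma$. There is thus a unique strong solution. By the maximum principle, $p$ is bounded above and below by positive constants on bounded time intervals, uniformly in $\rho$.

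Let $F^\rho_\ell=\int_{D_\rho}z^\ell pw$. Two integrations by parts give
\[
(F_\ell^\rho)'=\int_{D_\rho}(\mathcal Lz^\ell)\,pw-\frac\sigma2(1-\rho^2)^\nu\int_{\partial D_\rho}p\,\partial_nz^\ell .
\]
The boundary term tends to zero as $\rho\to1$. By \eqref{generator}, Ascoli's theorem and the uniqueness in Lemma \ref{moments}, the functions $F_\ell^\rho$ and their derivatives converge locally uniformly to $F_\ell$ and $F_\ell'$.

We now introduce the free energy
\[
\mathcal F=\int_{D_\rho}\big(\tfrac\sigma2\ln p-a\cdot z\big)pw .
\]
We have
\[
\mathcal F'=-\int_{D_\rho}(u\cdot\A u)\,pw-a'\cdot F_1^\rho,\qquad(F_1^\rho)'=\int_{D_\rho}(\A u)\,pw .
\]
Since $0\leqslant\A\leqslant2$, we get $|(F_1^\rho)'|^2\leqslant2\int(u\cdot\A u)\,pw$.

Let $\Phi^\rho(a)=\frac\sigma2\ln\int_{D_\rho}e^{2a\cdot z/\sigma}w$. Jensen's inequality gives $\mathcal F\geqslant-\Phi^\rho(a)$, with equality at time $t_0$. Therefore
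\[
\frac12\int_{t_0}^{t_1}|(F_1^\rho)'|^2+\int_{t_0}^{t_1}a'\cdot F_1^\rho\leqslant\Phi^\rho(a(t_1))-\Phi^\rho(a(t_0)).
\]
The function $\Phi^\rho$ is radial. Its derivative at $A>0$ is the moment $F_1^\rho$ for the constant field $A$, which is bounded by $1$ and tends to $Y_\gamma(A)$. We conclude by letting $\rho\to1$.
\end{proof}

\section{Using a maximum principle}\label{maximum}

In this section we are in setting \eqref{G}, and all fields are real. Then $z=z[a]$ is real for $\gamma>0$, and
\[
\partial_tz=a(1-z^2)-\gamma z .
\]

\subsection{Gaussian averages and complete monotonicity}

Let $\Cm$ be the set of functions of $\gamma>0$ which are completely monotone functions of $\gamma^2$. By Bernstein's theorem, these are the Laplace transforms $\int_{[0,\infty)}e^{-\beta\gamma^2}\varpi(\mathrm d\beta)$ of nonnegative measures. The cone $\Cm$ is stable under products and finite pointwise limits, hence under integration against nonnegative measures. It contains $e^{-B}$ whenever $B\geqslant0$ is a function of $\gamma^2$ whose derivative is completely monotone. For these facts see \cite[Ch.~1 and 3]{SSV}. The use of $\gamma^2$ as a Laplace variable is borrowed from Krein's theory of strings \cite{SSV}.

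We say that a function is \emph{real holomorphic} if it is holomorphic on $\{\Re\gamma>0\}$ and real on $(0,\infty)$. For such a function $G$ with $|G|\leqslant C(1+|\gamma|)$, we set
\[
\langle G\rangle_\beta=\sqrt{\beta/\pi}\int e^{-\beta\omega^2}G(-i\omega)\dd\omega=\frac{\sqrt{\beta/\pi}}{i}\int_{\Re\gamma=x}e^{\beta\gamma^2}G(\gamma)\dd\gamma\qquad(x>0).
\]
This number is real, and $\Y[a](t)=\int\langle z[a](t)\rangle_\beta\,m(\mathrm d\beta)$.

On the line $x=\beta^{-1/2}$ we have $|z|\leqslant K\sqrt\beta/2$. This bounds $\langle\partial_tz\rangle_\beta$ uniformly in $\beta$ and $t$. Hence $\Y[a]$ is $C^1$, and
\begin{equation}\label{derivative}
\Y[a]'=\int\langle\partial_tz\rangle_\beta\,m(\mathrm d\beta).
\end{equation}

\begin{lemma}\label{cone}
Let $G$ be real holomorphic.
\begin{enumerate}
\item If $G$ is bounded and $\Re G\geqslant0$, then $G/\gamma\in\Cm$.
\item If $|G|\leqslant C(1+|\gamma|)$ and $G/\gamma\in\Cm$, then $\langle G\rangle_\beta\geqslant0$ for all $\beta>0$.
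\item If $\Re G\geqslant0$, then $e^{-\gamma G}\in\Cm$.
\item For $A>0$ and $\tau>0$, with the notation \eqref{ZA}, the functions $Z_A$ and $e^{-\tau\Lambda}$ belong to $\Cm$, and $\langle\gamma e^{-\tau\Lambda}\rangle_\beta>0$ for all $\beta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $G$ is bounded, Poisson's formula gives
\[
\frac{G(\gamma)}\gamma=\frac1\pi\int\frac{G(-i\omega)}{\gamma^2+\omega^2}\dd\omega=\int_0^\infty e^{-\beta\gamma^2}\langle G\rangle_\beta\frac{\mathrm d\beta}{\sqrt{\pi\beta}} .
\]
This proves the first point. By uniqueness of the Laplace transform and continuity in $\beta$, it also proves the second one for bounded $G$. In general, the first point shows that $\lambda/(\lambda+\gamma)\in\Cm$ for $\lambda>0$. We apply the bounded case to $\lambda G/(\lambda+\gamma)$ and let $\lambda\to\infty$.

If $\Re G\geqslant0$, the Herglotz representation gives
\[
\gamma G=c\gamma^2+\int\frac{\gamma^2}{\gamma^2+\omega^2}\,\varpi(\mathrm d\omega),\qquad c\geqslant0,\quad\varpi\geqslant0 .
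\]
The derivative of this expression with respect to $\gamma^2$ is completely monotone, which proves the third point. The same is true of $\tau\Lambda$, so $e^{-\tau\Lambda}\in\Cm$. Next,
\[
Z_A=A\int_0^1(\gamma^2+4\varepsilon A^2)^{-1/2}\dd\varepsilon\in\Cm .
\]
Finally, the change of variable $\gamma\dd\gamma=\Lambda\dd\Lambda$ in the contour integral gives
\[
\langle\gamma e^{-\tau\Lambda}\rangle_\beta=\frac\tau{2\beta}\,e^{-4A^2\beta-\tau^2/(4\beta)}>0 .\qedhere
\]
\end{proof}

In particular, since $|z|\leqslant1$, we always have
\begin{equation}\label{onez}
(1-z^2)/\gamma\in\Cm .
\end{equation}

\subsection{Comparison and maximum principles}

\begin{prop}[Comparison]\label{comparison}
If $a\leqslant\tilde a$ on $(-\infty,t]$, then $\Y[a](t)\leqslant\Y[\tilde a](t)$.
\end{prop}

\begin{proof}
Let $Z=Z(\cdot\,;t_0,0)$ for the field $a+\varepsilon(\tilde a-a)$, with $\varepsilon\in[0,1]$. For real $\gamma$, the function $\psi=\operatorname{artanh}Z$ solves $\psi'=a+\varepsilon(\tilde a-a)-\frac\gamma2\sinh2\psi$. Differentiating in $\varepsilon$, we get
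\[
\frac{\partial_\varepsilon Z(t)}\gamma=\frac{1-Z(t)^2}\gamma\int_{t_0}^t(\tilde a-a)(s)\exp\Big(-\gamma\int_s^t\frac{1+Z^2}{1-Z^2}\Big)\dd s .
\]
The function $(1+Z^2)/(1-Z^2)$ is real holomorphic with positive real part. By Lemma \ref{cone}, the right-hand side belongs to $\Cm$. We integrate in $\varepsilon$ and let $t_0\to-\infty$. This gives $(z[\tilde a]-z[a])(t)/\gamma\in\Cm$, and we apply the second point of the lemma.
\end{proof}

Comparison alone does not rule out oscillations: positive feedback with delay can sustain periodic solutions which change sign. The next statement does, and it is the main step in this setting.

\begin{prop}[Maximum principle]\label{maxprinciple}
Let $a$ be a real field such that $a(t)=A>0$ and $|a|\leqslant A$ on $(-\infty,t]$. Then $\Y[a]'(t)>0$, unless $a\equiv A$ on $(-\infty,t]$.
\end{prop}

\begin{proof}
For $\gamma>0$, we measure the hyperbolic displacement from $z$ to the equilibrium $Z_A$ by
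\[
q=\frac{Z_A-z}{1-Z_Az}.
\]
We will use the identities $\gamma Z_A=A(1-Z_A^2)$ and $\gamma(1+Z_A^2)=\Lambda(1-Z_A^2)$. We have $\partial_zq=-(1-Z_A^2)/(1-Z_Az)^2$ and $z=(Z_A-q)/(1-Z_Aq)$. This gives
\[
(1-z^2)\,\partial_zq=-(1-q^2),\qquad-\gamma z\,\partial_zq=\gamma\,\frac{(Z_A-q)(1-Z_Aq)}{1-Z_A^2}=A(1+q^2)-\Lambda q .
\]
The equation for $z$ thus becomes
\begin{equation}\label{qeq}
\partial_tq=(A-a)-\Lambda q+(A+a)\,q^2 .
\end{equation}
The coefficients $A-a$ and $A+a$ are nonnegative and do not depend on $\gamma$.

Let $q_{t_0}$ be the solution of \eqref{qeq} which vanishes at time $t_0<t$. It corresponds to $Z(\cdot\,;t_0,Z_A)$, so it exists on $[t_0,t]$, and it is nonnegative. Define $q^0=0$ and
\[
q^{p+1}(s)=\int_{t_0}^se^{-(s-u)\Lambda}\big[(A-a(u))+(A+a(u))\,q^p(u)^2\big]\dd u .
\]
These iterates increase and stay below $q_{t_0}$, so they converge to $q_{t_0}$. By Lemma \ref{cone} and induction, $q^p(s)$ and $q^p(s)-q^1(s)$ belong to $\Cm$ for all $p\geqslant1$.

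Suppose that $a\not\equiv A$. We fix a compact interval $I\subset(-\infty,t)$, not reduced to a point, on which $a<A$, and we set
\[
q_I=\int_I(A-a(u))\,e^{-(t-u)\Lambda}\dd u\in\Cm .
\]
Letting $p\to\infty$ and then $t_0\to-\infty$, we obtain $q(t)-q_I\in\Cm$.

It remains to express $\partial_tz$ at time $t$, where $a=A$, in terms of $q$. We have
\begin{align*}
\partial_tz=A(1-z^2)-\gamma z&=(Z_A-z)\big(\gamma+A(z+Z_A)\big)\\
&=q\,(1-Z_Az)\big(\gamma+A(z+Z_A)\big)=q\,\big(\gamma+AZ_A(1-z^2)\big).
\end{align*}
Therefore
\[
\frac{\partial_tz-\gamma q_I}\gamma=(q-q_I)+A\,q\,Z_A\,\frac{1-z^2}\gamma .
\]
By \eqref{onez} and Lemma \ref{cone}, the right-hand side belongs to $\Cm$. The function $\partial_tz-\gamma q_I$ is real holomorphic and is $O(1+|\gamma|)$. Hence $\langle\partial_tz\rangle_\beta\geqslant\langle\gamma q_I\rangle_\beta>0$ for every $\beta$, and we conclude with \eqref{derivative}.
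\end{proof}

\section{Convergence to equilibrium}\label{convergence}

We say that a datum $f_0$ \emph{synchronizes} if $K>K_c$ and $|r(t)|\to R$.

\subsection{Study of the case with noise}

\begin{prop}\label{conv_noise}
In setting \eqref{L}, let $f_0\in\X$. There is $a_\infty\in\C$, with $Y(|a_\infty|)=\kappa|a_\infty|$, and there are $C,\lambda>0$ such that, for $t\geqslant1$,
\[
\sup_\omega\|f(t,\cdot,\omega)-M_{a_\infty}(\cdot,\omega)\|_{L^1}\leqslant
\begin{cases}Ce^{-\lambda t}&\text{if }K\neq K_c,\\ Ct^{-1/2}&\text{if }K=K_c.\end{cases}
\]
The set of data which synchronize is open in $\X$.
\end{prop}

\begin{proof}
The field $a=r/\kappa$ need not be differentiable, so we work with $b=\Y[a]/\kappa$. This is a $C^1$ field with bounded derivative, and it is constant for $t\leqslant0$. By Proposition \ref{memory_noise}, we have $|a-b|_t\leqslant Ce^{-\mu t}$. We set
\[
\U(A)=\frac\kappa2A^2-\int_0^AY,\qquad D(t)=e^{-\mu t}+\int_0^te^{-\mu(t-s)}|b'(s)|^2\dd s .
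\]

Fix $t_0\geqslant0$, and freeze the past by setting $\hat b(t)=b(\max(t,t_0))$. For $t\geqslant t_0$, we have
\[
|b-\hat b|_t\leqslant e^{-\mu(t-t_0)}\int_0^{t_0}e^{-\mu(t_0-s)}|b'(s)|\dd s\leqslant Ce^{-\mu(t-t_0)}\sqrt{D(t_0)} .
\]
By \eqref{lipschitz}, the error $e=\Y[\hat b]-\kappa b=\Y[\hat b]-\Y[a]$ satisfies
\[
|e(t)|+|e'(t)|\leqslant Ce^{-\mu(t-t_0)}\sqrt{D(t_0)}\qquad(t\geqslant t_0).
\]
At time $t_0$, the value of $\Y[\hat b]$ is the response to the constant field $b(t_0)$. This gives
\begin{equation}\label{gradient}
|\U'(|b(t_0)|)|\leqslant C\sqrt{D(t_0)} .
\end{equation}
We then apply \eqref{dissipation} to $\hat b$, with $y=\kappa b+e$. By Young's inequality, we get for $t_1\geqslant t_0$
\begin{equation}\label{lyapunov}
\frac{\kappa^2}8\int_{t_0}^{t_1}|b'|^2+\U(|b(t_1)|)\leqslant\U(|b(t_0)|)+CD(t_0).
\end{equation}
The constants in \eqref{gradient} and \eqref{lyapunov} do not depend on $f_0$.

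It follows that $b'\in L^2$, so $D(t)\to0$. By \eqref{gradient} and Proposition \ref{compatibility}, $|b(t)|$ converges to a zero $A_\infty$ of $\U'(A)=A(\kappa-\phi(A^2))$.

If $K\neq K_c$, this zero is simple, and $\U(A)-\U(A_\infty)\leqslant C|\U'(A)|^2$ near $A_\infty$. If $K=K_c$, then $A_\infty=0$ and $\U'(A)$ is of exact order $A^3$, so $\U(A)\leqslant C|\U'(A)|^{4/3}$ near $0$.

Let $J(t)=\int_t^\infty D$. Since $D'=-\mu D+|b'|^2$, we have $\mu J=D+\int_t^\infty|b'|^2$. We let $t_1\to\infty$ in \eqref{lyapunov} and use \eqref{gradient}. For large $t$, this gives
\[
J\leqslant CD=-CJ'\quad(K\neq K_c),\qquad J\leqslant CD^{2/3}=C(-J')^{2/3}\quad(K=K_c).
\]
So $J$ decays exponentially in the first case, and $J\leqslant Ct^{-2}$ in the second one. We apply the Cauchy--Schwarz inequality on unit intervals in the first case and on dyadic intervals in the second. It shows that $\int_t^\infty|b'|$ is $O(e^{-\lambda t})$ or $O(t^{-1/2})$ respectively. Thus $b$, and then $a$, converge at this rate to some $a_\infty$. The estimate on $f$ follows from Proposition \ref{memory_noise}.

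Finally, suppose that $f_0$ synchronizes. Since $\U(A_*)<0$, the right-hand side of \eqref{lyapunov} is negative for some $t_0$. By \eqref{lipschitz} and continuous dependence, it remains negative for nearby data. As $\U(0)=0$, these data cannot converge to the uniform distribution, so they synchronize.
\end{proof}

In one case the basins are explicit, with the same criterion as in \cite{FL}.

\begin{prop}\label{explicit}
Let $\sigma>0$, let $g$ be the Lorentzian of width $\gamma$, and let $K>K_c=2(\sigma+\gamma)$. If $f_0$ does not depend on $\omega$, then it synchronizes if and only if $r(0)\neq0$.
\end{prop}

\begin{proof}
The moments $f_\ell(t,\omega)$ extend to bounded holomorphic functions of $-i\omega$. As in Lemma \ref{moments}, their averages $r_\ell$ solve \eqref{system} for $t\geqslant0$. In particular
\[
r'=(\tfrac K2-\sigma-\gamma)\,r-\tfrac K2\,r_2\,\bar r .
\]
So $r$ vanishes either everywhere or nowhere. In the second case, if $f$ tended to the uniform distribution, then $r_2$ would tend to $0$ and $|r|$ would grow exponentially, which is absurd.
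\end{proof}

\subsection{Study of the case without noise}

\begin{prop}\label{conv_gauss}
In setting \eqref{G}, let $f_0\in\X_s$. Then $a=r/\kappa$ converges to a limit $a_\infty$. This limit is $0$ if $K\leqslant K_c$, and it belongs to $\{-A_*,0,A_*\}$ if $K>K_c$. The measures $f(t)g$ converge weakly to $M_{a_\infty}g$. The set of data which synchronize is open in $\X_s$.
\end{prop}

\begin{proof}
The field $a$ is bounded and uniformly continuous. So for any sequence $t_p\to\infty$, a subsequence of the translates $a(t_p+\cdot)$ converges locally uniformly to a field $b$. By Proposition \ref{memory}, we have $\kappa b=\Y[b]$ on $\R$. In particular $b$ is $C^1$.

Let $A=\limsup|a|$, and suppose that $A>0$. Up to a rotation by $\pi$, we can choose $t_p$ such that $a(t_p)\to A$. The corresponding limit $b$ satisfies $|b|\leqslant A=b(0)$, hence $\Y[b]'(0)=\kappa b'(0)=0$. By Proposition \ref{maxprinciple}, $b\equiv A$ on $(-\infty,0]$. Therefore $Y(A)=\kappa A$, which means that $K>K_c$ and $A=A_*$.

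We now show that $a$ stays away from zero. Let $c=A_*/2$ and $3\eta=Y(c)-\kappa c>0$. We choose $\tau$ such that $\varepsilon_g(\tau)<\eta$. Then we choose $p$ so large that
\begin{equation}\label{trap}
a>c\ \text{ on }[t_p-\tau,t_p],\qquad\sup_{t\geqslant t_p}|\kappa a(t)-\Y[a](t)|<\eta .
\end{equation}
Suppose that there is a first time $t>t_p$ at which $a(t)=c$. The field $\max(a,c)$ coincides with $a$ on $[t-\tau,t]$. Propositions \ref{memory} and \ref{comparison} then give
\[
\kappa c\geqslant\Y[\max(a,c)](t)-2\eta\geqslant Y(c)-2\eta,
\]
a contradiction. Hence $c'=\liminf a\geqslant c$.

We take a limit of translates $b$ with $b(0)=c'$. Since $b\geqslant c'$, comparison gives $\kappa c'\geqslant Y(c')$, that is $c'\geqslant A_*$. So $a(t)\to A_*$.

In all cases $a$ converges, and the weak convergence of $f$ follows from Proposition \ref{memory}.

Finally, for a given field, replacing $f_0$ by $\tilde f_0$ changes $\int f_1(t)g\dd\omega$ by at most $\|f_0-\tilde f_0\|$. The third point of Proposition \ref{memory} is uniform in the field. So, for $p$ large, \eqref{trap} also holds for all data close to $f_0$, and these data synchronize.
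\end{proof}

\subsection{Synchronization is generic}

\begin{prop}\label{generic}
Let $K>K_c$. The data which synchronize are dense in $\X$ in setting \eqref{L}, and dense in $\X_s$ in setting \eqref{G}.
\end{prop}

\begin{proof}
We argue by contradiction, and assume that $r(t)\to0$ for all data in a nonempty open set. The idea is that the linearized equation would then have no growing solution, although it is asymptotically close to an unstable one.

\emph{Choice of a norm and of a base point.} There is $\lambda_0>0$ with $\chi(\lambda_0)=\kappa$. For any $\eta>0$, the function $\kappa-\chi$ has finitely many zeros in $\{\Re\lambda\geqslant\eta\}$, and it tends to $\kappa$ at infinity there. So we can fix $\eta\in(0,\lambda_0)$ such that it is bounded away from zero on the line $\Re\lambda=\eta$.

Let $\mathcal H$ be the real Hilbert space with norm $\|u\|^2=\int_0^\infty|u|^2e^{-2\eta t}\dd t$. Its elements are complex-valued in setting \eqref{L} and real-valued in setting \eqref{G}. Plancherel's theorem gives
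\begin{equation}\label{plancherel}
\|u\|\leqslant C_0\|\kappa u-k*u\|\qquad(u\in\mathcal H).
\end{equation}
Let $\delta\in(0,\eta/4)$, to be chosen small. By Baire's theorem, there is a time $T$ and a nonempty open set $\mathcal O$ of data for which $|a|\leqslant\delta$ on $[T,\infty)$. We pick $f_0\in\mathcal O$ bounded below by a positive constant, and we denote its field by $a$.

\emph{Perturbations.} Let $h\in L^\infty(\R;\C)$, with $h(-\omega)=\overline{h(\omega)}$ in setting \eqref{G}. For small $\alpha>0$, the datum
\[
f_0^\alpha=f_0+\frac\alpha\pi\Re\big(\bar h(\omega)e^{i\theta}\big)
\]
belongs to $\mathcal O$. Let $a^\alpha$ be its field. The function $u^\alpha=(a^\alpha-a)/\alpha$ is bounded, so it lies in $\mathcal H$. We first change the datum and then the field. By \eqref{variation}, we obtain
\begin{equation}\label{volterra}
\kappa u^\alpha-\Gamma^\alpha u^\alpha=S_h,\qquad S_h(t)=\int h(\omega)\,c(t,-i\omega)\,g(\omega)\dd\omega .
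\end{equation}
Here $c(t,\gamma)=\E\,\partial_\zeta Z(t;0,0)$ is computed with the field $a$, and $\Gamma^\alpha$ is the Volterra operator with real-linear kernel
\[
\Gamma^\alpha(t,s)\xi=\int_0^1\E\big[\Theta(t,s)\big(\xi-\bar\xi Z(s)^2\big)\big]\dd\varepsilon .
\]
In the last formula, $Z=e^{i\theta}$ is driven by $a+\varepsilon(a^\alpha-a)$. The expectation is over $W$ and over the initial pair $(\theta,\omega)$, whose law is $f_0^\alpha g$.

These kernels are bounded by $2e^{KT}e^{2\delta(t-s)}$, so the operators are uniformly bounded on $\mathcal H$. As $\alpha\to0$, the kernels converge locally uniformly to a kernel $\Gamma^0$ which does not depend on $h$. For $s\geqslant T$ and $\tau=t-s$, we have
\[
|\Gamma^\alpha(t,s)-k(\tau)|\leqslant2(e^{2\delta\tau}-1)+\sup_\varepsilon\Big|\int e^{i\omega\tau}f^\varepsilon_2(s,\omega)\,g\dd\omega\Big|,
\]
where $f^\varepsilon$ is the law of $\theta$.

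The last term is at most $1$. It is also small, uniformly for bounded $\tau$, when $\delta$ is small, $s$ is large and $\alpha$ is small. With noise, this follows from Proposition \ref{memory_noise}. Without noise, Proposition \ref{memory} lets us replace $f_2^\varepsilon$ by $z[b]^2$ for a field $b$ with $\|b\|_\infty\leqslant\delta$. This function tends weakly to $0$ with $\delta$, and the functions $e^{i\omega\tau}g$ with bounded $\tau$ lie in a compact subset of $L^1$.

We now fix $\varepsilon_0<1/(2C_0)$. By Young's inequality for convolutions, we can choose $\delta$, and then $T'\geqslant T$, such that for all small $\alpha\geqslant0$
\begin{equation}\label{small}
\|\Gamma^\alpha u-k*u\|\leqslant\varepsilon_0\|u\|\qquad\text{if }u\in\mathcal H\text{ vanishes on }[0,T'].
\end{equation}

\emph{Conclusion.} We use Gr\"onwall's lemma on $[0,T']$, and \eqref{plancherel} and \eqref{small} on $[T',\infty)$. This gives
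\[
\|u\|\leqslant C\|(\kappa-\Gamma^\alpha)u\|\qquad\text{for all }u\in\mathcal H,
\]
uniformly for small $\alpha\geqslant0$. In particular $\kappa-\Gamma^0$ has closed range, and $u^\alpha$ is bounded in $\mathcal H$. Passing to the limit in \eqref{volterra}, we see that this range contains every $S_h$. These functions are dense in $\mathcal H$, by Lemma \ref{density} in the appendix. So $\kappa-\Gamma^0$ is onto.

Let $u\in\mathcal H$ solve $(\kappa-\Gamma^0)u=\mathbf 1_{[T',T'+1]}$. It vanishes on $[0,T']$, so \eqref{plancherel} and \eqref{small} give $\|u\|\leqslant2C_0e^{-\eta T'}$. We integrate the identity
\[
\kappa u-k*u=\mathbf 1_{[T',T'+1]}+(\Gamma^0u-k*u)
\]
against $e^{-\lambda_0(t-T')}$. The left-hand side gives zero, because $\chi(\lambda_0)=\kappa$. Hence
\[
e^{-\lambda_0}\leqslant\frac{2C_0\varepsilon_0}{\sqrt{2(\lambda_0-\eta)}} .
\]
This is false if $\varepsilon_0$ was chosen small enough.
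\end{proof}

\subsection{Summary}

Propositions \ref{conv_noise} to \ref{generic} give the following result.

\begin{thm}[Convergence to equilibrium]\label{main}
Let $K>0$ and $K_c=2/\chi(0^+)$. For $K>K_c$, let $R=\kappa A_*$ be given by Proposition \ref{compatibility}.
\begin{enumerate}
\item Suppose that $\sigma>0$ and that $g$ is a mixture of centered Lorentzians. Then every solution of \eqref{eq} with $f_0\in\X$ converges to a steady state, in $L^1$ with respect to $\theta$ and uniformly in $\omega$.
\begin{itemize}
\item If $K<K_c$, the limit is uniform and the convergence is exponential.
\item If $K=K_c$, the limit is uniform and the distance to it is $O(t^{-1/2})$.
\item If $K>K_c$, the convergence is exponential. For $f_0$ in an open and dense subset of $\X$, the limit is a synchronized state, with $|r|=R$. For all other data it is uniform.
\end{itemize}
For a single Lorentzian, $K>K_c$ and $f_0$ independent of $\omega$, the limit is synchronized if and only if $r(0)\neq0$.
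\item Suppose that $\sigma=0$ and that $g$ is a centered Gaussian, or any mixture of centered Gaussians. Then every solution of \eqref{eq} with $f_0\in\X_s$ converges weakly to a steady state.
\begin{itemize}
\item If $K\leqslant K_c=2/(\pi g(0))$, the limit is uniform.
\item If $K>K_c$, then for $f_0$ in an open and dense subset of $\X_s$ the limit is Kuramoto's partially locked state, with $r=R$ or $r=-R$. For all other data in $\X_s$ it is uniform.
\end{itemize}
\end{enumerate}
\end{thm}

\section{Conclusion}

In the two settings above, the expected picture of the Kuramoto transition holds for large data and at every coupling. There is no persistent oscillation of the order parameter, and there is no other limit than the uniform and the synchronized states. With noise and Lorentzian disorder, this extends the description given in \cite{FL} to a model whose steady states are out of equilibrium.

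The problem is not settled for all even unimodal densities. In particular, we have not removed the reflection symmetry in the Gaussian case, nor treated Gaussian frequencies with noise. When the field is not real, the analogue of \eqref{qeq} is a matrix Riccati equation, and its quadratic term has no sign. For a general density, it would be natural to look for an inequality of the type \eqref{dissipation}. We do not know whether one holds.

\appendix
\section{Appendix}

\subsection{Density of the sources}

\begin{lemma}\label{density}
The functions $S_h$ defined in \eqref{volterra} are dense in $\mathcal H$.
\end{lemma}

\begin{proof}
They form a real vector space. Let $v\in\mathcal H$ be orthogonal to it, and set $\psi=ve^{-2\eta t}\in L^1\cap L^2$. By \eqref{contraction}, we have $|c(t,\gamma)|\leqslant e^{-t\Re\gamma}$. So the function
\[
\Psi(\gamma)=\int_0^\infty\overline{\psi(t)}\,c(t,\gamma)\dd t
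\]
is bounded, holomorphic, and continuous up to the imaginary axis. The choice $h(\omega)=\overline{\Psi(-i\omega)}$ is admissible in both settings, and it gives $\int|\Psi(-i\omega)|^2g\dd\omega=0$. Since $g>0$, we get $\Psi\equiv0$.

Fix $T>0$, and let $Z(t)=Z(t;0,0)$ for $t\leqslant T$. In Duhamel's formula for \eqref{riccati}, the term containing $a$ is the Laplace transform in $\gamma$ of a bounded function supported in $[0,t]$. The other term is at most $\frac K2\int_0^t|Z|$. By Plancherel's theorem and Gr\"onwall's lemma, $Z(t)$ is bounded in the Hardy space $H^2$ of the half-plane, uniformly in $t\leqslant T$ and in the Brownian path.

The formula for $\Theta$ then shows that
\[
c(t,\gamma)=e^{-\gamma t}\big(e^{-\sigma t}+\rho_t(\gamma)\big),\qquad|\rho_t|\leqslant C_T\int_0^t\E|Z| .
\]
By the Paley--Wiener theorem, $\rho_t$ is the Laplace transform of a function $j_t$ with $\|j_t\|_{L^2(0,\infty)}\leqslant C_T$. Thus $\int_0^T\bar\psi\,c\dd t$ is the Laplace transform of the square integrable function
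\[
\xi\mapsto\overline{\psi(\xi)}\,e^{-\sigma\xi}\mathbf 1_{\xi<T}+\int_0^{\min(\xi,T)}\overline{\psi(t)}\,j_t(\xi-t)\dd t .
\]
Since $\Psi\equiv0$, this transform is equal to $-\int_T^\infty\bar\psi\,c\dd t$, which is $O(e^{-T\Re\gamma})$. The function above therefore vanishes almost everywhere on $[0,T]$. By Minkowski's inequality, for all $\xi\leqslant T$,
\[
\|\psi\|_{L^2(0,\xi)}\leqslant C_T\int_0^\xi|\psi| .
\]
This forces $\psi=0$ on successive intervals of length less than $C_T^{-2}$, hence on $[0,T]$. As $T$ is arbitrary, $v=0$.
\end{proof}

\end{document}
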